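\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Inverse spectral transform for the Novikov equation]{Non-uniqueness and uniqueness in the inverse spectral transform for the Novikov equation}
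\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a conservative solution of the Novikov equation is determined by its spectral data. We define these data on the whole energy space $H^1(\R)\cap W^{1,4}(\R)$ and show that they evolve linearly through wave breaking. We then prove that they do not determine the solution. Arbitrarily close to any initial datum there is a continuum of data with identical spectral data, whose solutions coincide for all time outside the region between two characteristics. The cause is a failure of de Branges' uniqueness theorem for $3\times3$ canonical systems of zero exponential type. On the other hand, all admissible spectral data whose determinant grows like $e^{o(|\la|)}$ are attained, and they are attained exactly once if the growth is $e^{o(|\la|^{1/2})}$. This integrates the equation whenever the momentum is a finite signed measure, with no genericity assumption.
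\end{abstract}

\maketitle

\section{Introduction}

An integrable evolution equation can be written in Lax form
\[
A_t=BA-AB .
\]
The spectrum of $A$ is then conserved, and suitable norming constants move linearly. Solving the equation in this way rests on one further fact: the spectral data must determine the state. For equations with a second order Lax operator this holds for very rough states. In particular, Eckhardt \cite{E}, building on his work with Kostenko \cite{EK}, obtained a one-to-one spectral transform for the conservative Camassa--Holm flow with decaying $H^1$ data. Behind this result stands de Branges' uniqueness theorem for $2\times2$ canonical systems \cite{dB}, which requires no regularity of the coefficients.

In this paper we examine the same question for the Novikov equation \cite{N}
\begin{equation}\label{nov}
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},
\end{equation}
a cubic relative of the Camassa--Holm equation whose Lax pair, found by Hone and Wang \cite{HW}, is of third order. A smooth solution breaks in finite time exactly when the momentum $m$ changes sign \cite{LLY}. Chen, Chen and Liu \cite{CCL} proved that every $u_0\in H^1\cap W^{1,4}$ nevertheless generates a unique global conservative solution. Cai, Chen, Chen and Shen \cite{CCCS} constructed a transport metric in which these solutions depend Lipschitz continuously on the data over bounded time intervals. As the peakon collisions in \cite{CCCS} show, the density $u_x^4$ can concentrate. We therefore call a \emph{state} a pair $(u,\upsilon)$, where $u\in H^1\cap W^{1,4}$ is real and $\upsilon$ is a finite nonnegative singular measure recording the concentrated part. A function $u$ is identified with the state $(u,0)$.

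The inverse spectral theory of \eqref{nov} is much less developed. Hone, Lundmark and Szmigielski \cite{HLS} solved the inverse problem for finitely many positive peakons. Kardell and Lundmark studied finitely many peakons of both signs, for which the eigenvalues may be complex and multiple; see \cite[Remark 4.3]{LS}. On a nonzero background there is a Riemann--Hilbert formalism \cite{BSZ}. We know of no earlier existence, uniqueness or non-uniqueness theorem for this inverse problem with general sign-changing momentum, which is the case in which waves break.

\subsection{Main results}
For smooth decaying $u$ the spectral problem is
\[
f-f_{xx}=\la mg,\qquad g_x=mf,\qquad f\sim e^{x},\quad g\to0\quad(x\to-\infty).
\]
Its eigenvalues are the zeros of the determinant $\Delta(\la)=\lim_{x\to+\infty}e^{-x}f$. The norming constants are $\beta=\la^{-1}\int fm\,dx$ at eigenvalues off the imaginary axis, and $\gamma=\|f/\la\|_{H^1}^2$ at those on it. For example, the peakon $pe^{-|x-q|}$ has $\Delta=1-p^2\la$ and $\beta=2p^3e^q$. Section \ref{sec:data} defines these objects for every state.

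\begin{Definition}
Admissible data $(\Delta,\beta,\gamma)$ consist of
\begin{itemize}
\item[(i)] a real entire function $\Delta$ with $\Delta(0)=1$, with no zeros in $\re\la<0$, and with only simple zeros on $\re\la=0$;
\item[(ii)] at each zero $\la_0$ of order $n$ with $\re\la_0>0$, a power series $\beta(\la)$ modulo $(\la-\la_0)^n$ with $\beta(\la_0)\ne0$;
\item[(iii)] at each imaginary zero, a number $\gamma>0$.
\end{itemize}
The data at $\bar\la_0$ are required to be the complex conjugates of those at $\la_0$.
\end{Definition}

No growth condition is placed on $\beta$ or $\gamma$. We write $\cG_\rho$ for the class of entire functions $F$, scalar or not, with $\|F(\la)\|\le e^{o(|\la|^\rho)}$ as $\la\to\infty$.

\begin{Theorem}\label{thm:direct}
The spectral data of every state are admissible. Along the conservative flow, $\Delta$ and $\gamma$ are constant and $\beta(t,\la)=e^{t/\la}\beta(0,\la)$ for all $t\in\R$.
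\end{Theorem}

Our central result is that this linearization loses information.

\begin{Theorem}\label{thm:non}
Let $u_*\in H^1\cap W^{1,4}$, $x_1<x_2$ and $\ve>0$. In the $\ve$-ball of $H^1\cap W^{1,4}$ around $u_*$ there are pairwise distinct functions $u_0^\iota$, $\iota\in\{1,2\}^{\mathbb N}$, with the following properties.
\begin{itemize}
\item[(i)] All $u_0^\iota$ have the same spectral data. If $u_*$ has compact support, their determinant belongs to $\cG_1$.
\item[(ii)] The conservative solutions $u^\iota$ have common characteristics $x_1(t)\le x_2(t)$ issuing from $x_1$ and $x_2$, and $u^\iota(t,x)$ is independent of $\iota$ for all $t\in\R$ and all $x\notin(x_1(t),x_2(t))$.
\end{itemize}
\end{Theorem}

Thus, although the equation is nonlocal, some changes of the data in a small interval can never be detected from outside the strip that this interval sweeps out. In particular, unique continuation fails for differences of conservative solutions. For unique continuation from the zero solution of the Camassa--Holm equation, see \cite{LP}. It also follows that no distance computed from the spectral data can take the place of the metric of \cite{CCCS} on the energy space.

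The last theorem shows that the loss does not occur when the spectrum is sparse.

\begin{Theorem}\label{thm:inv}
\begin{itemize}
\item[(i)] All admissible data with $\Delta\in\cG_1$ are the spectral data of a state.
\item[(ii)] If $\Delta\in\cG_{1/2}$, there is exactly one such state.
\item[(iii)] A function $u\in H^1\cap W^{1,4}$ has $\Delta\in\cG_{1/2}$ if $u-u_{xx}$ is a finite signed measure, or if $u\in H^{3/2}$ has compact support.
\end{itemize}
\end{Theorem}

Hence the states with $\Delta\in\cG_{1/2}$ form an invariant set, on which the spectral transform is a bijection onto an explicit set of data and conjugates the flow to a linear one. By Theorem \ref{thm:non}, the class $\cG_{1/2}$ in (ii) cannot be replaced by $\cG_1$. We do not determine the optimal growth between these two, and we claim no regularity beyond $W^{1,4}$ for the examples.

\subsection{Structure of the article}
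The argument has four steps.

\smallskip
\paragraph{\em Step 1: The direct problem (Sections \ref{sec:pre} and \ref{sec:data})}
In characteristic coordinates the spectral problem becomes a $3\times3$ canonical system whose coefficient is a null vector of a form of signature $(2,1)$. This system stays regular at wave breaking. It yields a Lax pair of Hilbert--Schmidt operators.

\smallskip
\paragraph{\em Step 2: Non-uniqueness (Section \ref{sec:non})}
Two different Lorentzian planes in $\R^3$ each carry a theory of vibrating strings. We begin with a solution vector from which a string can be split off in either plane. This is easy when the exponential type is positive, but the systems that come from states have type zero. We therefore replace the two strings, alternately, by rapidly oscillating discrete ones. Each replacement changes the vector as little as we wish, keeps both splittings, and reduces the type of one string by a fixed factor.

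\smallskip
\paragraph{\em Step 3: Existence (Section \ref{sec:ex})}
Finite data are realized by orthogonalization. General data are reached by compactness, and trace identities show that no energy is lost in the limit.

\smallskip
\paragraph{\em Step 4: Uniqueness (Section \ref{sec:un})}
Two states with the same data give two chains of subspaces of one Hilbert space. We prove that the chains coincide and read the state from them.

\begin{Remark}
Several ingredients come from earlier work. For smooth solutions, Liu, Luo and Yin \cite{LLY} use a Lax operator whose symmetric part has rank one, together with the equation for $u-u_x$ from \cite{CGLQ}. The passage to a canonical system parallels \cite{E,EK}, and the completeness argument in Section \ref{sec:un} is Liv\v{s}ic's \cite{GK}. Step 4 adapts de Branges' proof of his ordering theorem. For Cauchy--de Branges spaces, ordering theorems and a counterexample with spectrum in a planar lattice were obtained in \cite{ABB}.
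\end{Remark}

\section{Preliminary results}\label{sec:pre}

The pairing $\ip fg=\int fg$ is bilinear, $f\otimes g$ is the operator $h\mapsto f\ip gh$, and $T$ denotes transposition. On $\mathbb C^3$, with standard basis $e_1,e_2,e_3$, we use the form
\[
[X,X']=X^TJX'=X_1X_3'+X_2X_2'+X_3X_1' .
\]
It has signature $(2,1)$, so two orthogonal real null vectors are parallel.

\subsection{The flow in characteristic coordinates}
A \emph{triple} consists of real functions $(y,a,c)$ of $\xi\in\R$ with
\[
y-\xi\in W^{1,\infty},\quad a\in L^\infty,\quad c\in L^2\cap L^\infty,\quad y_\xi=a^4,\quad \operatorname{ess\,inf}(a^2+c^2)>0 .
\]
Put
\[
U(\xi)=-\int_\xi^\infty e^{y(\xi)-y}a^3c\,d\xi',\qquad K(\xi)=\int_{-\infty}^\xi e^{y-y(\xi)}ac^3\,d\xi' .
\]
The triple represents the state given by $u(y)=U$ and $\upsilon=y_\#(c^4\mathbf 1_{\{a=0\}}d\xi)$. The function $r=u_x-u$ satisfies $r(y)=c/a$ where $a\ne0$, and
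\[
\cE:=\|u\|_{H^1}^2=\int a^2c^2\,d\xi,\qquad \int r^4\,dx+\upsilon(\R)=\int c^4\,d\xi .
\]
Note that $u\mapsto r$ is an isomorphism of $H^1\cap W^{1,4}$ onto $L^2\cap L^4$.

Every state has a \emph{normalized} triple, for which $a^4+c^4=1$ and $y$ is the generalized inverse of $x\mapsto x+\int_{-\infty}^x(r^4dx+d\upsilon)$. Its other triples arise from sign changes of the pair $(a,c)$ and from relabelings that preserve $a^4d\xi$ and $c^4d\xi$. All constructions below are invariant under these changes, operators up to unitary equivalence.

The conservative flow is
\begin{equation}\label{flow}
y_t=U^2,\qquad a_t=\tfrac12U(c+Ua),\qquad c_t=\tfrac12(Ka-U^2c).
\end{equation}
For $\upsilon=0$ this is the semi-linear system of \cite{CCL}, reproduced in \cite[(4.1)]{CCCS}. Indeed, set $a=\varrho^{1/4}\cos\frac\alpha2$ and $b=\varrho^{1/4}\sin\frac\alpha2$, where $\alpha=2\arctan u_x$ and $\varrho=(1+u_x^2)^2y_\xi$. That system becomes
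\[
U_t=-\partial_xP_1-P_2,\qquad a_t=\tfrac12Ub,\qquad b_t=(U^3-P_1-\partial_xP_2)a,
\]
with $(1-\partial_x^2)P_1=\frac32uu_x^2+u^3$ and $(1-\partial_x^2)P_2=\frac12u_x^3$. Since
\[
(1-\partial_x)(P_1-P_2)=\tfrac12u^3-\tfrac12(1+\partial_x)^{-1}r^3=\tfrac12(U^3-K),
\]
the substitution $c=b-Ua$ gives \eqref{flow}.

\subsection{The Lax pair}
Define the null vector
\begin{equation}\label{v}
v=\big(e^{-y}a^2,\ ac,\ -\tfrac12e^yc^2\big),\qquad\text{so that}\qquad \int_\xi^\infty v_1^2=\tfrac12e^{-2y(\xi)},\quad \|v_2\|^2=\cE .
\end{equation}
It determines the state. For $f\in L^2(\R)$ let
\[
Y_f(\xi)=\Big(-\int_\xi^\infty v_1f,\ \int_{-\infty}^\xi v_2f,\ \int_{-\infty}^\xi v_3f\Big),\qquad Af=[v,Y_f],\qquad Bf=v_2\int_{-\infty}^\xi v_2f .
\]
The operator $A-B$ is skew-symmetric, with kernel $v_1(\xi)v_3(\xi')$ for $\xi'<\xi$. Therefore
\begin{equation}\label{sym}
A+A^T=B+B^T=v_2\otimes v_2,
\end{equation}
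\begin{equation}\label{HS}
\|B\|_\HS^2=\tfrac12\cE^2,\qquad \|A-B\|_\HS^2=\tfrac14\int c^4,\qquad \|A\|_\HS^2=\tfrac12\cE^2-\tr A^2 .
\end{equation}
We also set $\omega_1=-\int_\xi^\infty v_1v_2=e^{-y}U$ and $\omega_3=\int_{-\infty}^\xi v_2v_3=-\frac12e^yK$.

\begin{Lemma}\label{lem:flow}
System \eqref{flow} defines a global flow on triples. Along it,
\begin{equation}\label{vt}
v_t=\Omega v,\qquad \Omega=\begin{pmatrix}0&\omega_1&0\\-\omega_3&0&-\omega_1\\0&\omega_3&0\end{pmatrix},\qquad A_t=BA-AB .
\end{equation}
\end{Lemma}

\begin{proof}
{\bf 1.} The exponential kernels in $U$ and $K$ are bounded by $Ce^{-|\xi-\xi'|}$, and $U_\xi=y_\xi U+a^3c$. So \eqref{flow} is a locally Lipschitz equation for $(y-\xi,a,c)$ in $W^{1,\infty}\times L^\infty\times(L^2\cap L^\infty)$. It preserves triples, because $(y_\xi-a^4)_t=2U^2(y_\xi-a^4)$ and $(a,c)$ solves a linear system.

{\bf 2.} Differentiating \eqref{v} gives $v_t=\Omega v$, that is,
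\[
\partial_tv_1=-B^Tv_1,\qquad \partial_tv_2=(B-A)v_2,\qquad \partial_tv_3=Bv_3 .
\]
For $\xi<\xi'$ the kernel of $A$ is that of $-v_3\otimes v_1$, and the kernel of $BA-AB$ is that of $-Bv_3\otimes v_1+v_3\otimes B^Tv_1$. So the kernel of $A_t-(BA-AB)$ vanishes there. By \eqref{sym} and the equation for $v_2$, this operator is skew-symmetric. Hence it is zero.

{\bf 3.} It follows that $\cE$ and $\tr A^2$ are conserved. By \eqref{HS}, $\int c^4$ is bounded, and hence so are $U$ and $K$. Thus $a^2+c^2$ grows or decays at most exponentially, uniformly in $\xi$. As $\int(a^2+c^2)c^2$ is bounded, the solution is global.
\end{proof}

\subsection{Transfer matrices}
Let $\cK$ be the convex cone generated by the matrices $vv^T$ with $v$ real and null. It is closed, having a compact base. For a bounded interval $I$ and $H\in L^1(I;\cK)$, let $M(\la)$ be the transfer matrix across $I$ of
\begin{equation}\label{can}
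Y_\xi=\la HJY .
\end{equation}
It satisfies $M(-\la)^TJM(\la)=J$. By the Arzel\`a--Ascoli theorem, weak-$*$ convergence of $H$ in $L^\infty$ implies locally uniform convergence of $M$. We call $H$ \emph{pure} if $H=vv^T$ a.e., with $v$ null.

\begin{Lemma}\label{lem:type}
{\rm(i)} If $H$ is pure, then $M\in\cG_1$.

{\rm(ii)} Let $X$ be real with $[X,X]=-1$. If $\inf_{\la<0}|\la|^{-1}\log\big(-[M(\la)X,M(\la)X]\big)\le0$, then $H$ is pure.
\end{Lemma}

\begin{proof}
(i) For null $v$ the matrix $vv^TJ$ is nilpotent of rank at most one. So a similarity of condition number at most $1/\ve$ reduces its norm to $\ve|v|^2$. Approximate $H$ within $\ve^2$ in $L^1$ by a pure step function, and apply Gronwall's inequality on each step after this similarity. This gives $\|M(\la)\|\le C_\ve e^{C\ve|\la|}$, with $C$ independent of $\ve$.

(ii) Let $\sigma(H)=\inf\{n^THn: n\in\R^3,\ [n,n]=-1\}\ge0$. For $\la<0$ and $[Y,Y]<0$,
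\[
-\partial_\xi[Y,Y]=2|\la|\,(JY)^TH(JY)\ge-2|\la|\sigma(H)[Y,Y].
\]
The hypothesis therefore forces $\sigma(H)=0$ a.e. For null $v,v'$ and $[n,n]=-1$, a computation in the rest frame of $n$ gives $[v,n]^2+[v',n]^2\ge|[v,v']|$. So $\sigma(H)>0$ whenever a representation of $H$ contains two non-parallel null vectors.
\end{proof}

\section{The spectral data: Proof of Theorem \ref{thm:direct}}\label{sec:data}

For an interval $I$, let $A_I$ be the compression of $A$ to $L^2(I)$, let $\cE_I=\int_Iv_2^2$, and put
\[
\Delta_I(\la)=e^{-\la\cE_I/2}\det\nolimits_2(1-\la A_I),\qquad R_I=(1-\la A_I)^{-1},\qquad \cR_I=\Delta_IR_I .
\]
We drop the subscript when $I=\R$. This defines $\Delta$.

We use the following standard facts about the Carleman determinant $\det_2$ \cite{GK}. The functions $\Delta_I$ and $\cR_I$ are entire. Locally uniformly in $\la$, they are continuous and bounded on bounded sets as functions of $\cE_I$ and of the Hilbert--Schmidt operator $A_I$. The zeros $\la_j$ of $\Delta$ are the reciprocals of the nonzero eigenvalues of $A$, with algebraic multiplicity, and $\tr A^2=\sum\la_j^{-2}$.

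By \eqref{sym},
\begin{equation}\label{left}
\|R_I(\la)\|\le1\quad(\la<0),\qquad \|AR(\la)\|\le|\re\la|^{-1}\quad(\re\la<0).
\end{equation}
Let $\Pi_0$ be the orthogonal projection onto the closed span of the root vectors for the nonzero eigenvalues. Taking the trace of \eqref{sym} in a Schur basis of this span gives
\begin{equation}\label{schur}
2\sum\re\la_j^{-1}=\|\Pi_0v_2\|^2\le\cE .
\end{equation}
Finally, write $A_I=S_I+\frac12v_2\otimes v_2$ with $S_I$ skew-symmetric, and let $s_n$ denote singular values. The formula for a rank one perturbation gives
\begin{equation}\label{skew}
\Delta_I=D_I\Big(1-\frac\la2\ip{(1-\la S_I)^{-1}v_2}{v_2}\Big),\qquad D_I=\det\nolimits_2(1-\la S_I)=\prod_n\big(1+\la^2s_n(S_I)^2\big)^{1/2}.
\end{equation}
Both $D_I$ and the pairing are even in $\la$, so
\begin{equation}\label{even}
2D(\la)=\Delta(\la)+\Delta(-\la).
\end{equation}

Let $V$ be the kernel $[v(\xi),v(\xi')]\mathbf 1_{\{\xi'<\xi\}}$. On each bounded interval $I$ it defines a quasinilpotent operator $V_I$.

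\begin{Lemma}\label{lem:jost}
There are functions $\vp(\xi,\la)$ and $\psi(\xi,\la)$ such that, for every $\xi$, $\vp=\cR_{(-\infty,\xi)}v_3$ on $(-\infty,\xi)$ and $\psi=\cR_{(\xi,\infty)}^Tv_1$ on $(\xi,\infty)$. With improper integrals,
\begin{equation}\label{jost}
\vp=[v,Y],\quad Y:=e_1+\la\int_{-\infty}^\xi v\vp,\quad Y_1=\Delta_{(-\infty,\xi)},\qquad \psi=\Big[v,\ e_3+\la\int_\xi^\infty v\psi\Big].
\end{equation}
As kernels on every bounded square $I\times I$,
\begin{equation}\label{res}
AR(\la)=V_I(1-\la V_I)^{-1}-\vp\otimes\psi/\Delta .
\end{equation}
\end{Lemma}

\begin{proof}
For bounded $I$ we have $A_I=V_I-v_3\otimes v_1$ and $\int_Iv_1v_3=-\cE_I/2$. Put $\vp_I=(1-\la V_I)^{-1}v_3$ and $\psi_I=(1-\la V_I^T)^{-1}v_1$. The rank one perturbation formulas give
\begin{equation}\label{rank1}
\Delta_I=1+\la\ip{v_1}{\vp_I},\quad \vp_I=\cR_Iv_3,\quad\psi_I=\cR_I^Tv_1,\quad R_I=(1-\la V_I)^{-1}-\la\,\vp_I\otimes\psi_I/\Delta_I .
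\end{equation}
The function $\vp_I$ does not depend on the right endpoint of $I$, nor $\psi_I$ on the left one. Now send the endpoints to infinity. The compressions converge in Hilbert--Schmidt norm, $v_3\in L^2(-\infty,\xi)$ and $v_1\in L^2(\xi,\infty)$. So we obtain $\vp$, $\psi$ and \eqref{res}. In the limit, $\la\int_{\xi'}^\xi v_1\vp=\Delta_{(-\infty,\xi)}-\Delta_{(-\infty,\xi')}$, and the last term tends to $1$ as $\xi'\to-\infty$. This gives \eqref{jost} for $\vp$, and $\psi$ is treated in the same way.
\end{proof}

By \eqref{jost}, $\psi(\cdot,\la)$ never vanishes identically on a right half-line, and $\vp(\cdot,\la)$ does so on a left half-line only if $v_3$ does.

Let $\la_0$ be a zero of $\Delta$ of order $n$. We write $\equiv$ for equality modulo $(\la-\la_0)^n$, and $\vp_j,\psi_j$ for the Taylor coefficients at $\la_0$, where $0\le j<n$. Since $A\ne0$, we have $\vp_0\ne0$. By \eqref{res},
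\begin{equation}\label{pp}
\vp\otimes\psi\equiv-A\cR,\qquad\text{hence}\qquad \vp\equiv-A\cR g/\ip g\psi
\end{equation}
for any compactly supported $g\in L^2$ with $\ip g{\psi_0}\ne0$. So $\vp_j\in L^2(\R)$, likewise $\psi_j\in L^2(\R)$, and
\begin{equation}\label{chain}
(1-\la A)\vp\equiv0,\qquad\text{that is,}\qquad \vp_j=\la_0A\vp_j+A\vp_{j-1}\quad(\vp_{-1}=0).
\end{equation}
Any chain of this form with $\vp_0\ne0$ is linearly independent. Thus the $\vp_j$ are a basis of the root subspace for $1/\la_0$. Applying the first identity of \eqref{pp} to $\vp_0$ also gives
\begin{equation}\label{biorth}
\ip{\vp_0}{\psi_{n-1}}=\Delta^{(n)}(\la_0)/n! .
\end{equation}

\begin{Definition}
The spectral data of a state are $\Delta$, the series $\beta\equiv\ip{v_2}{\vp}$ at the zeros with $\re\la_0>0$, and the numbers $\gamma=\|\vp_0\|^2$ at the imaginary zeros.
\end{Definition}

For the expansions at any two zeros, \eqref{sym} and \eqref{chain} give
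\begin{equation}\label{gram}
(\la^{-1}+\mu^{-1})\ip{\vp(\la)}{\vp(\mu)}\equiv\ip{v_2}{\vp(\la)}\ip{v_2}{\vp(\mu)} .
\end{equation}
In particular $2\re\la_0^{-1}\|\vp_0\|^2=|\ip{v_2}{\vp_0}|^2$. The factor $\la^{-1}+\mu^{-1}$ vanishes only at a conjugate pair of imaginary zeros, where the pairing is $\gamma$. Since imaginary zeros are simple, as we now show, \emph{the spectral data determine the Gram matrix of all the vectors $\vp_j$}.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
{\bf 1.} By \eqref{gram}, $\re\la_0\ge0$, and $\beta(\la_0)\ne0$ if $\re\la_0>0$. If $\re\la_0=0$, then $\vp_0\perp v_2$. By \eqref{sym} the span of $\vp_0$ then reduces $A$, and \eqref{chain} forces $n=1$. The conjugation symmetry holds because $A$ is real.

{\bf 2.} The Lax equation and the conservation of $\cE$ show that $\Delta$ is constant. We claim that $\vp_t=B\vp$. Let $I=(-\infty,\xi)$ and evaluate $\omega_1,\omega_3$ at $\xi$. From \eqref{vt},
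\[
\partial_tA_I=B_IA_I-A_IB_I-\omega_1\,v_3\otimes v_2,\qquad \partial_t\cE_I=-2\omega_1\omega_3 .
\]
For $\la<0$ the function $\chi=R_Iv_3$ therefore satisfies $\chi_t=B_I\chi-\la\omega_1\ip{v_2}\chi\chi$, while
\[
\partial_t\log\Delta_I=-\la\tr\big((R_I-1)\partial_tA_I\big)+\la\omega_1\omega_3=\la\omega_1\ip{v_2}\chi .
\]
As $\vp=\Delta_I\chi$ on $I$, the claim follows for $\la<0$, and by analyticity for all $\la$.

{\bf 3.} The propagator of $f_t=Bf$ is bounded on $L^2(\R)$ and compatible with restriction to left half-lines. So $\partial_t\vp_j=B\vp_j$ in $L^2(\R)$. Hence
\[
\beta_t\equiv\ip{(B-A)v_2}\vp+\ip{v_2}{B\vp}\equiv\ip{v_2}{A\vp}\equiv\beta/\la ,
\]
and at an imaginary zero $\gamma_t=|\ip{v_2}{\vp_0}|^2=0$.
\end{proof}

\section{Non-uniqueness: Proof of Theorem \ref{thm:non}}\label{sec:non}

The main task is to prove the following statement about ordinary differential equations.

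\begin{Proposition}\label{prop:two}
There are two different real functions $W^1,W^2\in L^4(0,1)$ for which the systems \eqref{can} with $H=vv^T$, $v=(1,W^i,-\frac12(W^i)^2)$, have the same transfer matrix for all $\la$.
\end{Proposition}

In Sections \ref{ss:str} and \ref{ss:it} we put $z=-\la$. Components are taken in a real basis $\mathbf e_0,\mathbf e_1,\mathbf e_2$ in which
\[
\{X,X\}:=-[X,X]=X_0^2-X_1^2-X_2^2 .
\]
A pure system then reads $Y_\xi=zv\{v,Y\}$.

\subsection{Strings and polynomial columns}\label{ss:str}
A \emph{string} is a measurable function $k:(0,\infty)\to[-1,1]$. Define $L_s(z)$ and the travel time $\tau(s)$ by
\[
\partial_sL_s=zL_s\begin{pmatrix}1&-k\\k&-1\end{pmatrix},\quad L_0=1,\qquad \tau(s)=\int_0^s\sqrt{1-k^2}.
\]
If $X(s)=L_s^{-1}X(0)$, then $X_\pm=X_0\pm X_1$ solve the diagonal canonical system
\begin{equation}\label{diag}
\partial_sX_\pm=-z(1\pm k)X_\mp .
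\end{equation}
The quantity $X_0(z)X_0(-z)-X_1(z)X_1(-z)$ is independent of $s$, and $|X_0|^2-|X_1|^2$ is nonincreasing in $s$ when $\re z>0$.

We quote two classical theorems of Krein and de Branges; see \cite{dB} or \cite[Chapters 3--5]{R}. They are usually stated for the Herglotz function $i(1-w)/(1+w)$ of the variable $iz$. Diagonal systems correspond to odd Herglotz functions.

\begin{itemize}
\item[(S1)] Each string has a unique \emph{Weyl function} $w(z)$, $\re z>0$, such that $X=L_s^{-1}(1,w)^T$ satisfies $|X_1|\le|X_0|$ for all $s$. The map $k\mapsto w$ is a bijection onto the analytic functions with $|w|\le1$ that are real for $z>0$. It is a homeomorphism for weak-$*$ convergence of $k$ and locally uniform convergence of $w$.
\item[(S2)] $\|L_s^{\pm1}(z)\|\le e^{\tau(s)|\re z|+o(|z|)}$ as $z\to\infty$.
\end{itemize}

Suppose that a string is cut at $s$ and continued by the string of $w'$. By (S1), the Weyl function $w$ of the result is given by $(1,w)^T\parallel L_s(1,w')^T$. In particular, putting a piece $k=0$ of length $q/2$ in front of a string multiplies its Weyl function by $e^{-qz}$.

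Let $\mathcal T(w)$ be the value $\tau(1)$ for the string of $w$. Since $\sqrt{1-k^2}$ is concave, (S1) shows that
\begin{equation}\label{usc}
\mathcal T\text{ is upper semicontinuous under locally uniform convergence.}
\end{equation}

\begin{Definition}
A unit column is a real polynomial vector $P=(P_0,P_1,P_2)$ such that $P(0)=\mathbf e_0$, $\{P(z),P(-z)\}=1$, and $P_0$ has no zeros in $\re z\ge0$.
\end{Definition}

By the maximum principle for $(1,P_1,P_2)/P_0$, the last condition is equivalent to $\{P,\bar P\}\ge1$ in $\re z\ge0$. Hence the map $P\mapsto P+zv\{v,P\}$, with $v$ real and null, preserves unit columns.

\begin{Lemma}\label{lem:peel}
Every unit column equals $M\mathbf e_0$, where $M$ is the transfer matrix of a pure step function $H$ with $H_{00}=1$, on an interval of length $P_0'(0)$.
\end{Lemma}

\begin{proof}
Let $P$ have degree $n\ge1$ and leading coefficient $b\in\R^3$. The function
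\[
G(z,z')=\frac{\{P(z),P(z')\}-1}{z+z'}
\]
is a polynomial of degree at most $n-1$ in each variable. Its coefficient matrix is positive semidefinite, by Pick's theorem for the contractive row $(1,P_1,P_2)/P_0$.

The coefficient of $z'^{\,n-1}$ in $G$ is $\{P(z),b\}$, so $\{b,b\}=0$. This last row of the matrix is nonzero, because $\{P(0),b\}=b_0\ne0$. Hence its diagonal entry $\kappa$, the coefficient of $z^{n-1}$ in $\{P,b\}$, is positive.

The vector $\tilde P=P-\kappa^{-1}zb\{b,P\}$ has degree less than $n$. Its kernel is the Schur complement $G-\kappa^{-1}\{P(z),b\}\{P(z'),b\}$, which is positive semidefinite. So $\tilde P$ is a unit column, and $P=\tilde P+\kappa^{-1}zb\{b,\tilde P\}$. Now use induction on $n$. The length of the interval is $\int H_{00}=P_0'(0)$.
\end{proof}

\begin{Lemma}\label{lem:strip}
Let $P$ be a unit column, and let $L_s$ and $\tau$ belong to the string of $P_1/P_0$. Put
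\[
(Q_0,Q_1)^T=e^{\tau(s)z}L_s^{-1}(P_0,P_1)^T .
\]
Then $(Q_0,Q_1,P_2)$ is a unit column for every $s$, and $\tau(s)\to\infty$ as $s\to\infty$.
\end{Lemma}

\begin{proof}
{\bf 1.} Let $\re z>0$, and let $(l_0,l_1)$ be the first row of $L_s$. Then
\[
\partial_s(|l_0|^2-|l_1|^2)=\re z\,\big((1+k)|l_0+l_1|^2+(1-k)|l_0-l_1|^2\big)\ge2\re z\sqrt{1-k^2}\,(|l_0|^2-|l_1|^2).
\]
So $|l_1|<|l_0|$ and $|l_0|\ge e^{\tau(s)\re z}$.

By (S1), $|Q_1|\le|Q_0|$, and hence $Q_0\ne0$. We have $e^{\tau(s)z}P_0=l_0Q_0F$, where $F=1+l_1Q_1/(l_0Q_0)$ has positive real part. Then $1/F$ has positive real part too, and so is $O(1+|z|^2)$ for $\re z\ge1$. Thus $Q_0$ and $Q_1$ are polynomially bounded in $\re z\ge1$.

In $\re z\le1$ they are bounded by $e^{o(|z|)}$, by (S2). The Phragm\'en--Lindel\"of and Liouville theorems show that they are polynomials. The identity defining a unit column is preserved by \eqref{diag}, and it gives $|Q_0|\ge1$ on the imaginary axis.

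{\bf 2.} Take $z=1$ and $X=L_s^{-1}(P_0,P_1)^T$. By part 1, $X_+X_-\ge e^{-2\tau(s)}$. So $X_\pm$ stay positive. By \eqref{diag} they are nonincreasing, and $\partial_s(X_++X_-)\le-2\min(X_+,X_-)$. Hence $X_+X_-\to0$, and $\tau(s)\to\infty$.
\end{proof}

\subsection{The iteration}\label{ss:it}
To a unit column $P$ and numbers $p,q>0$ we attach
\[
Z=\big(e^{(p+q)z}P_0,\ e^{pz}P_1,\ e^{qz}P_2\big),\qquad w_1=\frac{Z_1}{Z_0}=e^{-qz}\frac{P_1}{P_0},\qquad w_2=\frac{Z_2}{Z_0}=e^{-pz}\frac{P_2}{P_0}.
\]
We call $(P,p,q)$ \emph{good} if
\[
\mathcal T(w_1)<p\qquad\text{and}\qquad \mathcal T(w_2)<q .
\]
For instance $(\mathbf e_0,2,2)$ is good, because $\mathcal T(0)=1$.

\begin{Lemma}\label{lem:step}
Let $(P,p,q)$ be good, with $p\ge q$. There are $p'<\frac23q$ and good $(P^\nu,p',q)$, $\nu\in\mathbb N$, such that $Z^\nu\to Z$ locally uniformly. Moreover, $P^\nu$ has a representation as in Lemma \ref{lem:peel} in which $H_{22}=0$ on a final subinterval of length greater than $1-q/2$.
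\end{Lemma}

\begin{proof}
Choose $p'\in(\frac12q,\frac23q)$ so close to $\frac12q$ that $\delta=p-p'$ satisfies $\frac12q+\delta>\mathcal T(w_1)$. Note that $\delta>0$. Let $k$ be the string of $P_1/P_0$. By Lemma \ref{lem:strip} there is an $s$ with $\tau(s)=\delta$, and we take the corresponding $Q_0,Q_1$.

The string of $w_1$ is $k$ preceded by a piece $k=0$ of length $q/2$. Its travel time up to $q/2+s$ is $q/2+\delta>\mathcal T(w_1)$. Therefore
\begin{equation}\label{long}
q/2+s>1 .
\end{equation}

Take step functions $k^\nu$ on $(0,s)$, with values $\pm1$, that converge weak-$*$ to $k$. Define
\[
(P_0^\nu,P_1^\nu)^T=L_s^\nu(Q_0,Q_1)^T,\qquad P_2^\nu=P_2 .
\]
The matrix $L_s^\nu\oplus1$ is the transfer matrix of the pure step function with $v(\xi)=(1,k^\nu(s-\xi),0)$. So $P^\nu$ is a unit column, and Lemma \ref{lem:peel} applied to $(Q_0,Q_1,P_2)$ gives the stated representation.

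Since $L_s^\nu\to L_s$, we have $(P_0^\nu,P_1^\nu)\to e^{\delta z}(P_0,P_1)$. Hence
\[
Z^\nu=\big(e^{(p'+q)z}P_0^\nu,\ e^{p'z}P_1^\nu,\ e^{qz}P_2\big)\longrightarrow Z .
\]
The string of $w_1^\nu$ consists of a piece $k=0$ of length $q/2$, then $k^\nu$, then the string of $Q_1/Q_0$. The middle piece has zero travel time, so \eqref{long} gives $\mathcal T(w_1^\nu)\le q/2<p'$. Finally $w_2^\nu\to w_2$, and \eqref{usc} gives $\mathcal T(w_2^\nu)<q$ for large $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
{\bf 1.} Lemma \ref{lem:step} also holds with $p,q$ and the indices $1,2$ interchanged. Start from $(\mathbf e_0,2,2)$ and apply the two versions alternately. We obtain good $(P^n,p_n,q_n)$ with $p_n,q_n\to0$.

At stage $n$, choose $z_n>0$ with
\begin{equation}\label{zn}
0<Z_0^n(z_n)<e^{(p_n+q_n+1/n)z_n},
\end{equation}
which is possible since $P^n_0$ is a polynomial. Then take $Z^{n+1}$ within $2^{-n}$ of $Z^n$ on $|z|\le n$, and so close that it still satisfies the strict bounds \eqref{zn} imposed at $z_1,\dots,z_n$. The $Z^n$ converge locally uniformly to an entire vector $Z$ with
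\begin{equation}\label{zerotype}
\inf_{z>0}z^{-1}\log Z_0(z)\le0 .
\end{equation}
Because $p_n,q_n\to0$, also $P^n\to Z$.

{\bf 2.} Write $P^n=M^n\mathbf e_0$ as in Lemma \ref{lem:step}, with $H^n$ defined on $(-\ell_n,0)$. The $H^n$ are uniformly bounded, and $\ell_n\to\ell:=Z_0'(0)\ge1$. Let $H$ and $\tilde H$ be weak-$*$ limits on $(-\ell,0)$ along subsequences of odd and of even $n$. Their transfer matrices satisfy
\[
M\mathbf e_0=\tilde M\mathbf e_0=Z .
\]
Since $\{Z,Z\}\le Z_0^2$ for real $z$, \eqref{zerotype} and Lemma \ref{lem:type}(ii) show that $H$ and $\tilde H$ are pure. On $(-1,0)$ we have $H_{22}=0$ and $\tilde H_{11}=0$. There the null vectors are $(1,\pm1,0)$ for $H$ and $(1,0,\pm1)$ for $\tilde H$. Thus $H\ne\tilde H$. As $H_{00}=\tilde H_{00}=1$, neither is a reparametrization of the other.

{\bf 3.} The matrix $\tilde M^{-1}M$ fixes $\mathbf e_0$, and for imaginary $z$ it preserves $\{X,\bar X\}$. So it is unitary on the imaginary axis. It belongs to $\cG_1$ by Lemma \ref{lem:type}(i), and is therefore constant. Evaluating at $z=0$ gives $M=\tilde M$.

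{\bf 4.} At most countably many null directions are taken by $H$ or $\tilde H$ on a set of positive measure. After rotating both about $\mathbf e_0$, we may assume that the direction of $e_3$ is not one of them. Return to the original coordinates, where now $v_1\ne0$ a.e. Use $s=\int v_1^2$ as the variable and put $W=v_2/v_1$. Then $\int W^4ds=4\int v_3^2<\infty$. The two $s$-intervals have the same length because $M'(0)=\tilde M'(0)$. A common rescaling makes this length $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}
{\bf 1.} For a function $u$, take $s=-\frac12e^{-2x}$ as the label. Then \eqref{v} becomes $v=(1,W,-\frac12W^2)$, with $W=e^x(u_x-u)$.

Choose a short $s$-interval $I$ inside the image of $(x_1,x_2)$, and divide it into consecutive intervals $I_1,I_2,\dots$. Define $u_0^\iota$ by keeping the function $W$ of $u_*$ outside $I$, and replacing it on $I_n$ by $W^{\iota_n}$ composed with the increasing affine map of $I_n$ onto $(0,1)$. These data are distinct. They are at distance at most $C\|W\|_{L^4(I)}+C|I|^{1/4}$ from $u_*$, which is less than $\ve$ for short $I$.

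By Proposition \ref{prop:two}, the transfer matrix across each $I_n$ is independent of $\iota$. Hence so is the transfer matrix across $(x_1,x_2)$.

{\bf 2.} Choose triples for the $u_0^\iota$ that coincide outside an interval $(\xi_1,\xi_2)$, with $y(\xi_i)=x_i$. They are obtained from the normalized triples by stretching the labels in the middle. The solution $Y$ in \eqref{jost} is independent of $\iota$ for $\xi\le\xi_1$, and by part 1 also for $\xi\ge\xi_2$. Moreover
\[
\Delta_{(-\infty,\xi)}=Y_1,\qquad \la\int_{-\infty}^\xi v_2\vp=Y_2,\qquad (\la+\mu)\int_{-\infty}^\xi\vp(\la)\vp(\mu)=[Y(\la),Y(\mu)].
\]
Letting $\xi\to\infty$ shows that $\Delta,\beta,\gamma$ are independent of $\iota$. If $u_*$ has compact support, then $\Delta$ is an entry of a transfer matrix, and lies in $\cG_1$. This proves (i).

{\bf 3.} Let $H=vv^T$ and $\Lambda=\operatorname{diag}(0,1,0)$. From \eqref{vt} and the definition of $\omega_1,\omega_3$,
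\[
(HJ)_t=\Omega HJ-HJ\Omega,\qquad \Omega_\xi=HJ\Lambda-\Lambda HJ .
\]
These identities say that $\partial_t-\la^{-1}\Lambda-\Omega$ commutes with $\partial_\xi-\la HJ$. So the transfer matrix $M(t,\la)$ across $(\xi_1,\xi_2)$ satisfies
\begin{equation}\label{Mt}
M_t=\la^{-1}(\Lambda M-M\Lambda)+\Omega(\xi_2)M-M\Omega(\xi_1).
\end{equation}

For $\xi\notin(\xi_1,\xi_2)$, the interior of this interval enters $U$, $K$ and $\Omega$ only through $\int_{\xi_1}^{\xi_2}v_1v_2$ and $\int_{\xi_1}^{\xi_2}v_2v_3$. These are entries of $\partial_\la M(t,0)$. Hence \eqref{Mt} and the equations \eqref{flow} for $\xi\notin(\xi_1,\xi_2)$ form a closed system.

Measure $(y,a,c)$ in the supremum norm, and $M$ in the supremum norm on $|\la|\le1$. Since $M(t,0)=1$, the Schwarz lemma shows that $\partial_\la M(t,0)$ and $\la^{-1}(\Lambda M-M\Lambda)$ are Lipschitz functions of $M$. Thus the closed system is locally Lipschitz. Its initial data are independent of $\iota$, and by Gronwall's inequality so is its solution. This proves (ii), with $x_i(t)=y(t,\xi_i)$. \qed

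\section{Existence: Proof of Theorem \ref{thm:inv}(i)}\label{sec:ex}

\subsection{Finite spectrum}
\begin{Lemma}\label{lem:fin}
All admissible data with polynomial $\Delta$ are attained by a state in which $u-u_{xx}$ and $\upsilon$ are finite sums of Dirac masses.
\end{Lemma}

\begin{proof}
If $\Delta=1$, take the zero state. Let $N=\deg\Delta\ge1$.

{\bf 1.} At a zero with $\re\la_0>0$, let $\vp_j$ be the Taylor coefficients of $\la\mapsto\beta(\la)e^{-s/\la}\in L^2((0,\infty),ds)$. At each imaginary zero, let $\vp_0$ be a vector of norm $\sqrt\gamma$ in a new orthogonal direction. These $N$ vectors are linearly independent. Their span is a Hilbert space with a conjugation that interchanges the vectors at $\la_0$ and $\bar\la_0$.

On this space let $\mathbf A$ be $-d/ds$ on the first part, and multiplication by $1/\la_0$ on each new direction. Then \eqref{chain} holds. Also $\mathbf A+\mathbf A^T=\mathbf v_2\otimes\mathbf v_2$, where the real vector $\mathbf v_2$ represents evaluation of the first part at $s=0$. Thus $\ip{\mathbf v_2}\vp\equiv\beta$.

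{\bf 2.} Let $\vp(\la)$ be the vector polynomial of degree less than $N$ with these Taylor coefficients. Its coefficients form a real basis. Choose real orthonormal coordinates in which its $i$-th component has degree exactly $i-1$. Put $\mathbf v_3=\vp(0)$, and define $\mathbf v_1$ by $\Delta=1+\la\ip{\mathbf v_1}\vp$.

The polynomial $(1-\la\mathbf A)\vp$ is divisible by $\Delta$, so it equals $\Delta\mathbf v_3$. Therefore $\mathbf V=\mathbf A+\mathbf v_3\otimes\mathbf v_1$ satisfies $\vp=\mathbf v_3+\la\mathbf V\vp$. Comparing degrees shows that $\mathbf V$ is strictly lower triangular, with nonzero subdiagonal.

Let $v(i)\in\R^3$ consist of the $i$-th components of $\mathbf v_1,\mathbf v_2,\mathbf v_3$. Then $(\mathbf V+\mathbf V^T)_{ij}=[v(i),v(j)]$. Hence each $v(i)$ is null, and $\mathbf V_{ij}=[v(i),v(j)]$ for $i>j$. We have $v_1(N)\ne0$ because $\deg\Delta=N$, and no $v(i)$ vanishes. Changing signs of the coordinates, we arrange that $v_1(i)\ge0\ge v_3(i)$.

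{\bf 3.} Put $v=e_1$ on $(-\infty,0)$ and $v=v(i)$ on $(i-1,i)$. Define $y$ by $\frac12e^{-2y}=\int_\xi^Nv_1^2$, and $(a,c)$ by \eqref{v}. The new label $y+\int_{-\infty}^\xi c^4$ ranges over $\R$ and produces a normalized triple. The function $\vp$ of Lemma \ref{lem:jost} is, on $(i-1,i)$, the $i$-th component of $\vp(\la)$, since both solve the same Volterra equation. So the state has the prescribed data. Since $v$ is a step function, it has the stated form.
\end{proof}

\subsection{Passage to the limit}
Let $\Delta\in\cG_1$. By Lindel\"of's theorem \cite{L}, the number of zeros in $|\la|\le N$ is $o(N)$, and $\Delta^N=\prod_{|\la_j|\le N}(1-\la/\la_j)$ converges to $\Delta$ locally uniformly. In particular $\cE_\infty:=2\sum\re\la_j^{-1}$ is finite. For real $\la$,
\[
|1-\la/\la_j|^2\le(1+2|\la|\re\la_j^{-1})(1+\la^2/|\la_j|^2),
\]
and so
\begin{equation}\label{unif}
\sup_N|\Delta^N(\la)|\le e^{o(|\la|)}\qquad(\la\to\pm\infty).
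\end{equation}

Realize the truncated data by Lemma \ref{lem:fin}, with normalized triples. By \eqref{HS},
\begin{equation}\label{lim}
\cE_N=-2(\Delta^N)'(0)\to\cE_\infty,\qquad \|A_N\|_\HS^2\to\tfrac12\cE_\infty^2-\sum\la_j^{-2}.
\end{equation}
So $\int(c^N)^4$ and $y^N-\xi$ are bounded. We pass to subsequences freely.

\smallskip
{\bf 1.} \emph{The limit is a state.} We may assume that $y^N\to y$ locally uniformly and that $v^N(v^N)^T\to H$ locally weak-$*$, with $H\in\cK$. Fix a bounded $I$ and let $\la<0$. Compression does not increase singular values. So \eqref{skew}, \eqref{even} and \eqref{unif} give $|\Delta_I^N(\la)|\le e^{o(|\la|)}$ uniformly in $N$.

By \eqref{rank1} and \eqref{left}, $\|(1-\la V_I^N)^{-1}\|\le1+C|\la\Delta_I^N|$. The transfer matrices $1+\la\int_Iv^N(1-\la V_I^N)^{-1}(v^N)^TJ$ are therefore bounded by $e^{o(|\la|)}$ as well. By Lemma \ref{lem:type}(ii), $H=vv^T$ with $v$ null and $v_1\ge0\ge v_3$.

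The lengths $|v^N|$ are locally bounded below, so $v\ne0$. Weak convergence gives $\int_I|v^N\wedge v|^2\to0$, so the directions of the $v^N$ converge a.e. The normalization $(a^N)^4+(c^N)^4=1$ fixes their lengths, and hence $v^N\to v$ a.e. By Fatou's lemma, $v$ comes from a triple with $\cE\le\cE_\infty$. Let $A$ be its Lax operator.

\smallskip
{\bf 2.} \emph{No eigenvalue is lost.} Fix a zero $\la_0$ of $\Delta$ of order $n$. The Gram matrix of the $\vp_j^N$ is independent of $N$. The operators $A_N\cR_N$ are locally bounded in $\la$, uniformly in $N$. Pairing the first factor in \eqref{pp} with $\bar\vp_0^N$ shows that the $\psi_j^N$ are bounded in $L^2$. Lemma \ref{lem:jost} gives
\begin{equation}\label{tight}
\|\vp_j^N\|_{L^2(-\infty,\xi)}\le Ce^\xi,\qquad \|\psi_j^N\|_{L^2(\xi,\infty)}\le Ce^{-\xi}.
\end{equation}

Let $f_j$ be the weak limit of $\vp_j^N$. By \eqref{tight} and the bound $v_1^N\le Ce^{-\xi}$, the vectors $Y_{\vp_j^N}$ converge to $Y_{f_j}$ pointwise and locally boundedly. So $A_N\vp_j^N\to Af_j$ in $L^2_{\rm loc}$. It follows that the $f_j$ satisfy \eqref{chain}, and that $\vp_j^N\to f_j$ strongly on every left half-line.

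If $f_0=0$, then \eqref{tight} would give $\ip{\vp_0^N}{\psi_{n-1}^N}\to0$, contrary to \eqref{biorth}. Thus $1/\la_0$ is an eigenvalue of $A$ of multiplicity at least $n$.

\smallskip
{\bf 3.} \emph{The data converge.} By part 2 and \eqref{schur}, $\cE=\cE_\infty$, and any additional eigenvalues $\kappa$ of $A$ are imaginary. Then \eqref{HS} and \eqref{lim} give
\[
\|A\|_\HS^2=\lim\|A_N\|_\HS^2+\sum|\kappa|^2 .
\]
The kernels converge a.e., so by Fatou's lemma the last sum vanishes. Hence $A_N\to A$ in Hilbert--Schmidt norm, and similarly $v_2^N\to v_2$ in $L^2$. The limit state therefore has determinant $\Delta$. By Lemma \ref{lem:jost}, $\psi^N\to\psi$ on right half-lines, and by \eqref{pp}, $\vp_j^N\to\vp_j$ in $L^2(\R)$. So the limit has the prescribed $\beta$ and $\gamma$. \qed

\section{Uniqueness: Proof of Theorem \ref{thm:inv}(ii) and (iii)}\label{sec:un}

\subsection{The chain of a state}
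Consider a nonzero state. An open interval is \emph{indivisible} if $v$ has constant direction a.e.\ on it. A point is \emph{regular} if it lies in no such interval. Let $I_0$ be the maximal indivisible interval that is unbounded below, if there is one. On it $v\parallel e_1$, because $v_2,v_3\in L^2(I_0)$ while $v_1\notin L^2(I_0)$.

\begin{Lemma}\label{lem:ker}
The space $\cH=(\ker A)^\perp$ consists of the functions in $L^2$ that vanish on $I_0$ and are proportional to $|v|$ on every other maximal indivisible interval.
\end{Lemma}

\begin{proof}
Let $Af=0$ with $f$ real. Then $\partial_\xi[Y_f,Y_f]=2fAf=0$. Also $[Y_f,Y_f]\to0$ at $-\infty$, since the three components of $Y_f$ are $O(e^{-y})$, $o(1)$ and $o(e^y)$. So $Y_f$ is null and orthogonal to $v$, hence parallel to $v$.

As $\partial_\xi Y_f=fv$, each component of $\{Y_f\ne0\}$ is indivisible. Thus $Y_f=0$ at all regular points. It follows that $f=0$ a.e.\ on the regular set, and that $\int_I|v|f=0$ on each maximal indivisible $I\ne I_0$.

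Conversely, if $f$ is supported in such an $I$ with $\int_I|v|f=0$, or is supported in $I_0$, then $Y_f\parallel v$ and $Af=0$.
\end{proof}

Let $\cZ$ consist of the regular points, $+\infty$, and also $-\infty$ if $I_0$ does not exist. For $\xi\in\cZ$, multiplication by $\mathbf 1_{(-\infty,\xi)}$ commutes with the projection $\Pi$ onto $\cH$. The spaces $\cH_\xi=\mathbf 1_{(-\infty,\xi)}\cH$ form a strictly increasing chain from $0$ to $\cH$, closed under intersections and closed spans. Its gaps correspond to the maximal indivisible intervals other than $I_0$, and have dimension one. Hence \emph{the chain is maximal}.

For finite $\xi\in\cZ$, \eqref{jost} shows that $\mathbf 1_{(-\infty,\xi)}\vp$ and $\mathbf 1_{(\xi,\infty)}\psi$ belong to $\cH$.

\subsection{Proof of Theorem \ref{thm:inv}(ii)}
Suppose that two states have the same data, with $\Delta\in\cG_{1/2}$. We mark the objects of the second state by a tilde.

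\smallskip
{\bf 1.} \emph{Growth and completeness.} By \eqref{even} and Jensen's formula, $s_n(S)=o(n^{-2})$, and so $s_n(A)=o(n^{-2})$. Thus each $A_I$ is of trace class with trace $\cE_I/2$, and $\Delta_I=\det(1-\la A_I)$. The estimate $\|\cR_I(\la)\|\le\prod(1+|\la|s_n(A))$ of \cite[Chapter V, \S5]{GK} gives $\cR_I\in\cG_{1/2}$.

Since $\sum\la_j^{-1}=\tr A=\cE/2$, \eqref{schur} gives $\Pi_0v_2=v_2$. The kernel of $\Pi_0$ is invariant under $A^T$, and there $A=-A^T$. So this space reduces $A$, and the restriction is compact and skew-adjoint without nonzero eigenvalues. It therefore vanishes. As $\ker A=\ker A^T$ by \eqref{sym}, we get $\Pi_0=\Pi$. If $\Delta=1$, then $A=\tilde A=0$ and both states are zero. Assume that $\Delta\ne1$.

The Gram matrices of the root vectors agree. So there is a real unitary map $\cU:\cH\to\tilde\cH$, which we extend by zero, with $\cU\vp\equiv\tilde\vp$ at every zero of $\Delta$. Then $\cU A\,\cU^T=\tilde A$ and $\cU v_2=\tilde v_2$. By \eqref{pp}, also $\cU\psi\equiv\tilde\psi$.

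\smallskip
{\bf 2.} \emph{Two entire functions.} Fix finite $\xi\in\cZ$ and $\eta\in\tilde\cZ$. Take unit vectors $h,g,\tilde h,\tilde g$ supported in $(-\infty,\xi)$, $(\xi,\infty)$, $(-\infty,\eta)$ and $(\eta,\infty)$, respectively. Put
\[
\rho=\ip{AR\,\cU^T\tilde g}{h},\qquad \tilde\rho=\ip{ARg}{\cU^T\tilde h},
\]
\[
\Phi=\rho+\frac{\ip h\vp\ip{\tilde g}{\tilde\psi}}\Delta,\qquad \tilde\Phi=\tilde\rho+\frac{\ip{\tilde h}{\tilde\vp}\ip g\psi}\Delta .
\]
By \eqref{pp} and part 1 the poles cancel, so $\Phi$ and $\tilde\Phi$ are entire. An entire quotient of functions in $\cG_{1/2}$ lies in $\cG_{1/2}$, by the first main theorem of Nevanlinna theory. Thus $\Phi,\tilde\Phi\in\cG_{1/2}$. The Volterra term in \eqref{res} vanishes above the diagonal, so
\begin{equation}\label{prod}
(\Phi-\rho)(\tilde\Phi-\tilde\rho)=\ip{ARg}h\,\ip{\tilde A\tilde R\tilde g}{\tilde h}.
\end{equation}
By \eqref{left}, $\min(|\Phi|,|\tilde\Phi|)\le2$ in $\re\la\le-1$.

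We claim that one of $\Phi,\tilde\Phi$ is constant. For nonconstant $\Phi$, let $\theta(t)$ be the angular measure of $\{|\la|=t:|\Phi|>2\}$, redefined as $\infty$ when this set is the whole circle. Tsuji's inequality \cite[Theorem III.68]{T} states that
\[
\log\log\max_{|\la|=2t_1}|\Phi|\ge\pi\int_{t_0}^{t_1}\frac{dt}{t\,\theta(t)}-C .
\]
Suppose that neither function is constant. For each large $t$, either $\theta,\tilde\theta\le2\pi$, or one of them is infinite and the other is at most $\pi+O(1/t)$. In both cases $\pi/\theta+\pi/\tilde\theta\ge1-O(1/t)$. So the product of $\log\max|\Phi|$ and $\log\max|\tilde\Phi|$ on $|\la|=t$ is at least a positive multiple of $t$. This is impossible in $\cG_{1/2}$.

\smallskip
{\bf 3.} \emph{The chains coincide.} Let $\la\to-\infty$. By \eqref{left}, $\la AR=R-1$ tends strongly to $-\Pi$. So $\la\rho\to-\ip{\cU h}{\tilde g}$ and $\la\tilde\rho\to-\ip{\cU g}{\tilde h}$. The right side of \eqref{prod} is $o(\la^{-2})$, because $\ip{\Pi g}h=0$.

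Suppose that both limits are nonzero and, say, that $\Phi$ is constant. Then $|\la(\Phi-\rho)|$ is bounded below, and so $\la(\tilde\Phi-\tilde\rho)\to0$. Hence $\tilde\Phi\to0$ along a ray, and $\tilde\Phi=0$ by the Phragm\'en--Lindel\"of theorem. But then $\la\tilde\rho\to0$, a contradiction.

Thus either $\ip{\cU h}{\tilde g}=0$ for all $h,\tilde g$, or $\ip{\cU g}{\tilde h}=0$ for all $g,\tilde h$. That is, $\cU\cH_\xi\subset\tilde\cH_\eta$ or $\cU\cH_\xi\supset\tilde\cH_\eta$. Both chains are maximal, so there is an increasing bijection $\xi\mapsto\eta$ of $\cZ$ onto $\tilde\cZ$ with $\cU\cH_\xi=\tilde\cH_\eta$.

\smallskip
{\bf 4.} \emph{Recovery of $v$.} Let $\xi$ be neither the first nor the last point of $\cZ$. Denote by $\vp^-,\psi^+$ the restrictions of $\vp,\psi$ to the left and to the right of $\xi$. They are nonzero for all $\la$, and \eqref{res} gives $\cU\vp^-\otimes\cU\psi^+=\tilde\vp^-\otimes\tilde\psi^+$. So $\cU\vp^-=F\tilde\vp^-$ with a zero-free scalar function $F\in\cG_{1/2}$, which must be constant. At a zero of $\Delta$ it equals $1$. Setting $\la=0$, we obtain
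\[
\cU(\mathbf 1_{(-\infty,\xi)}v_3)=\mathbf 1_{(-\infty,\eta)}\tilde v_3,\qquad \cU(\mathbf 1_{(\xi,\infty)}v_1)=\mathbf 1_{(\eta,\infty)}\tilde v_1 .
\]
In particular $y(\xi)=\tilde y(\eta)$. Together with $\cU v_2=\tilde v_2$, this gives, for any two such points,
\begin{equation}\label{match}
\int_\xi^{\xi'}vv^T=\int_\eta^{\eta'}\tilde v\tilde v^T .
\end{equation}

Identity \eqref{match} also holds across a gap at either end of $\cZ$. On a first gap, $\vp=v_3\ne0$ for all $\la$, so $\cU$ matches $v_3$ and $v_2$ there. On a last gap that is not the first, $\cU$ matches $v_1\ne0$ and $v_2$. In both cases $[v,v]=0$ determines the remaining component.

Now relabel so that $|v|=|\tilde v|=1$. By \eqref{match}, $\eta-\xi$ is constant, and we may take it to be zero. The primitives of $vv^T$ and $\tilde v\tilde v^T$ agree on $\cZ$, and are affine with the same slope on its gaps. To the left of $\cZ$, both vectors equal $e_1$. Hence $v=\tilde v$, and the two states coincide. \qed

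\subsection{Proof of Theorem \ref{thm:inv}(iii)}
It suffices to show that $s_n(A)=o(n^{-2})$, since then $|\Delta|\le\prod(1+|\la|s_n(A))$ gives $\Delta\in\cG_{1/2}$.

\smallskip
{\bf 1.} Let $m$ be a finite measure, and use $x$ as the label. The map $f\mapsto f'-f$ is unitary from $H^1$ onto $L^2$. Since $d(e^xr)=-e^x\,dm$, integration by parts gives
\[
\ip{A(f'-f)}{h'-h}=\int\Big(\int_{-\infty}^xf\,dm\Big)h(x)\,dm(x),
\]
where an atom at $x$ enters the inner integral with weight $\frac12$.

Given $\ve>0$, choose $\ell$ with $|m|(\{|x|>\ell\})\le\ve$. Remove at most $Cn$ points from $\R$, with $C$ absolute, so that each remaining interval $I$ satisfies either $|m|(I)\le\ve/n$, or both $|m|(I)\le\|m\|/n$ and $|I|\le\ell/n$. Let $f$ and $h$ vanish at these points, and let $\int_If\,dm=0$ for each $I$. Then $\sup_I|f|^2\le\min(1,|I|)\|f\|_{H^1(I)}^2$, and likewise for $h$. So the form is bounded by
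\[
\sum_I|m|(I)^2\sup_I|f|\,\sup_I|h|\le n^{-2}\max\big(\ve^2,\ \ell\|m\|^2/n\big)\|f\|_{H^1}\|h\|_{H^1}.
\]
We have imposed $O(n)$ linear conditions, with a constant independent of $\ve$. Hence $s_n(A)=o(n^{-2})$.

\smallskip
{\bf 2.} Let $u\in H^{3/2}$ have compact support, and use the label $s=-\frac12e^{-2x}$. Up to an operator of finite rank, $A$ is the operator $V$ on a bounded interval. Its kernel is $-\frac12(W(s)-W(s'))^2\mathbf 1_{\{s'<s\}}$, with $W\in H^{1/2}$.

Let $\Gamma(I)=\iint_{I\times I}|W(s)-W(s')|^2|s-s'|^{-2}\,ds\,ds'$. The Poincar\'e--Sobolev inequality gives $\|V_I\|_\HS\le C|I|\Gamma(I)$. For the partition into $n$ equal pieces, $\ve_n=\sum\Gamma(I)$ tends to zero. Since $\Gamma$ is continuous and superadditive, we can refine this partition into at most $2n$ pieces with $\Gamma(I)\le\ve_n/n$. The diagonal blocks of $V$ then have norm $O(\ve_nn^{-2})$, and the remainder has rank at most $6n$. This completes the proof. \qed

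\begin{thebibliography}{99}
\bibitem{ABB} E. Abakumov, A. Baranov and Yu. Belov, Krein-type theorems and ordered structure for Cauchy--de Branges spaces, \emph{J. Funct. Anal.} 277 (2019); arXiv:1802.03385.
\bibitem{BSZ} A. Boutet de Monvel, D. Shepelsky and L. Zielinski, A Riemann--Hilbert approach for the Novikov equation, \emph{SIGMA} 12 (2016); arXiv:1603.08842.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{CCCS} H. Cai, G. Chen, R. M. Chen and Y. Shen, Lipschitz metric for the Novikov equation, \emph{Arch. Ration. Mech. Anal.} 229 (2018); arXiv:1611.08277.
\bibitem{CCL} G. Chen, R. M. Chen and Y. Liu, Existence and uniqueness of the global conservative weak solutions for the integrable Novikov equation, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1509.08569.
\bibitem{CGLQ} R. M. Chen, F. Guo, Y. Liu and C. Qu, Analysis on the blow-up of solutions to a class of integrable peakon equations, \emph{J. Funct. Anal.} 270 (2016).
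\bibitem{E} J. Eckhardt, The inverse spectral transform for the conservative Camassa--Holm flow with decaying initial data, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 21--52.
\bibitem{EK} J. Eckhardt and A. Kostenko, The inverse spectral problem for indefinite strings, \emph{Invent. Math.} 204 (2016), 939--977.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.
\bibitem{HLS} A. N. W. Hone, H. Lundmark and J. Szmigielski, Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation, \emph{Dyn. Partial Differ. Equ.} 6 (2009), 253--289.
\bibitem{HW} A. N. W. Hone and J. P. Wang, Integrable peakon equations with cubic nonlinearity, \emph{J. Phys. A} 41 (2008), 372002.
\bibitem{L} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{LP} F. Linares and G. Ponce, Unique continuation properties for solutions to the Camassa--Holm equation and related models, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:1902.03279.
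\bibitem{LLY} S. Liu, Z. Luo and Z. Yin, A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum, arXiv:2612.12294.
\bibitem{LS} H. Lundmark and J. Szmigielski, A view of the peakon world through the lens of approximation theory, \emph{Phys. D} 440 (2022); arXiv:2203.12954.
\bibitem{N} V. Novikov, Generalizations of the Camassa--Holm equation, \emph{J. Phys. A} 42 (2009), 342002.
\bibitem{R} C. Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.
\bibitem{T} M. Tsuji, \emph{Potential Theory in Modern Function Theory}, Maruzen, 1959.
\end{thebibliography}

\end{document}
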